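\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CJ{{\mathcal J}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CP{{\mathcal P}}
\def\CT{{\mathcal T}}
\def\CV{{\mathcal V}}
\def\bA{{\mathbf A}}
\def\bv{{\mathbf v}}
\def\sz{{\mathsf z}}
\def\Leg{{\mathfrak{Leg}}}
\def\e{\varepsilon}
\def\del{\partial}
\def\delbar{{\overline\partial}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

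\title[Transversality without somewhere injectivity]
{Generic transversality of bordered contact instantons without somewhere injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove, in every dimension and genus, that each nontrivial contact instanton with Legendrian boundary is a branched cover of one with a dense set of injective points. This holds for a generic CR almost complex structure $J$, and also for an arbitrary $J$ and a generic Legendrian. For generic $J$ we deduce mapping transversality, and evaluation transversality for jets of all orders, for all nontrivial instantons that are not multiply covered. We then prove transversality for polygons with at least three sides by moving the Legendrian link alone, with no injectivity hypothesis. Examples in every dimension at least five show that multiple covers must be excluded, and that moving the Legendrian does not regularize all the other instantons. In dimension three every nontrivial instanton is regular once the conformal structure of its domain may vary.
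\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a contact manifold of dimension $2n+1\geq3$ with a fixed contact form $\lambda$. The Reeb vector field $R_\lambda$ splits each tangent vector as
$$Y=Y^\pi+\lambda(Y)R_\lambda,\qquad Y^\pi\in\xi .$$
Let $\CJ_\lambda$ be the space of $d\lambda$-compatible complex structures $J$ on $\xi$, and $\Leg$ the space of closed Legendrian submanifolds $R\subset M$. We do not assume $R$ connected, so links are included. Both spaces carry the $C^\infty$ topology, and \emph{generic} means belonging to a residual subset.

Let $(\Sigma,j)$ be a compact connected Riemann surface of any genus with nonempty boundary. Remove finitely many boundary points to obtain $\dot\Sigma$, and choose strip-like coordinates $(\tau,t)\in[0,\infty)\times[0,1]$ at each puncture.

\begin{defn}
A \emph{contact instanton} is a smooth solution $w:\dot\Sigma\to M$ of
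\begin{equation}\label{eq:inst}
\Upsilon(w):=\big(\delbar^\pi w,\ d(w^*\lambda\circ j)\big)=0,\qquad w(\del\dot\Sigma)\subset R,
\end{equation}
that converges at each puncture, exponentially with all derivatives, to a nondegenerate Reeb chord $\gamma:[0,1]\to M$, where $\dot\gamma=TR_\lambda$ with $T\in\R\setminus\{0\}$. It is \emph{nontrivial} if $d^\pi w\not\equiv0$, that is, if its image does not lie in a Reeb trajectory.
\end{defn}

\begin{defn}
We call $w$ a \emph{branched cover} of a contact instanton $v:\dot S\to M$ if $w=v\circ\varphi$ for a holomorphic branched covering $\varphi:\Sigma\to S$ with $\varphi^{-1}(\del S)=\del\Sigma$ and $\varphi^{-1}(\dot S)=\dot\Sigma$. It is \emph{multiply covered} if this happens with $\deg\varphi\geq2$, and \emph{simple} if it is nontrivial and not multiply covered. A point $z$ is an \emph{injective point} if $d^\pi w(z)\ne0$, $w^{-1}(w(z))=\{z\}$, and $w(z)$ lies neither on $R$ nor on an asymptotic chord.
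\end{defn}

The Fredholm theory of \eqref{eq:inst} is due to Oh \cite{Oh}. His transversality theorem under the perturbation of $J$ concerns somewhere injective maps \cite[Theorem 1.5]{Oh}, as does his $0$-jet evaluation transversality \cite[Theorem 1.8]{Oh}. His theorem under the perturbation of $R$ concerns boundary somewhere injective maps \cite[Theorem 4.3]{Oh}. The conclusion for polygons, \cite[Theorem 1.7]{Oh}, is stated without these hypotheses, but it is derived from the results just quoted, and the existence of injective points is not addressed there.

For bordered curves this is a real issue: a holomorphic disc can be nowhere injective without being multiply covered \cite{KO,La}. The purpose of the present article is to determine how far the injectivity hypotheses can be removed.

\subsection{Generic factorization of contact instantons}

\begin{thm}\label{thm:factor}
Suppose either that $R$ is arbitrary and $J$ is generic, or that $J$ is arbitrary and $R$ is generic. Then every nontrivial contact instanton is a branched cover of one whose injective points are dense. In particular, every simple contact instanton has a dense set of injective points.
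\end{thm}

The closest earlier results are those of Lazzarini \cite{La} for discs and of Perrier \cite{Pe} for discs with corners. They concern symplectic manifolds of real dimension at least six, with $J$ generic among all compatible structures. Theorem \ref{thm:factor} includes the case $n=1$, where the symplectization has dimension four. It allows all domains, and its second alternative does not perturb $J$ at all.

\subsection{Transversality under the perturbation of $J$}

A \emph{family of domains} is a smooth family $\{j_b\}_{b\in\CT}$ of complex structures on $\Sigma$, independent of $b$ near the punctures, where $\CT$ is a finite dimensional manifold. It may be a single point. A solution $(b,w)$ is \emph{regular} if the linearization of $\Upsilon$ in $(b,w)$ is onto.

Fix $l\geq0$, finitely many distinct marked points $z_a\in\dot\Sigma$, and germs of embedded curves $c_a:(\R,0)\to(\dot\Sigma,z_a)$, with $c_a$ running along $\del\Sigma$ if $z_a\in\del\Sigma$. Put
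$$
\ev(b,w)=\Big(j^l_0(w\circ c_a),\ j^{l-1}_0\,c_a^*(w^*\lambda\circ j_b)\Big)_a\in\prod_a\big(J^l_0(\R,M_a)\times\R^l\big).
$$
Here $M_a=M$ at interior points and $M_a=R$ at boundary points. These are the free Cauchy data of \eqref{eq:inst}, and through the equation they determine the whole $l$-jet of $w$. For $l=0$ we recover the usual evaluation map. Moving marked points are covered by pulling back $j$ by a family of diffeomorphisms.

\begin{thm}\label{thm:J}
Fix $R$, a family of domains, and a submanifold $Z$ of the target of $\ev$. For generic $J$, every simple contact instanton in the family is regular, and at each of them the restriction of $\ev$ to the moduli space is transverse to $Z$.
\end{thm}

Regularity of discs with one positive puncture in a symplectization is due to Dimitroglou Rizell \cite{DR}. Oh \cite{Oh25} treats a $1$-jet condition for contact instantons, and remarks that higher jets can be handled as in the symplectic case \cite{Oh11}.

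\subsection{Transversality under the perturbation of the Legendrian}

\begin{defn}
As in \cite{Oh}, $w$ is \emph{boundary somewhere injective} if $w^{-1}(w(z))\cap\del\dot\Sigma=\{z\}$ for all $z$ in a nonempty open subset of $\del\dot\Sigma$. Each puncture has two \emph{boundary ends} $t=0,1$, along which $w$ tends to $\gamma(0)$ and $\gamma(1)$. A boundary end is \emph{isolated} if no other boundary end has the same limit.
\end{defn}

\begin{thm}\label{thm:R}
Fix any $J$, a family of domains, and $Z$ as above, with all marked points in the interior. For generic $R$, the conclusions of Theorem \ref{thm:J} hold for every nontrivial contact instanton that has an isolated end or is boundary somewhere injective.
\end{thm}

Having an isolated end depends only on the asymptotic chords. Call $w$ a \emph{$k$-gon}, $k\geq1$, if $\del\Sigma$ is connected, carries $k$ punctures, and its $k$ arcs are mapped to $k$ different components of $R$. This is the boundary value problem of \cite{Oh} for a link, in arbitrary genus.

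\begin{cor}\label{cor:gon}
Fix a family of domains.
\begin{enumerate}
\item For any $R$ and generic $J$, every nontrivial $k$-gon is regular.
\item For any $J$ and generic $R$, every nontrivial $k$-gon with $k\geq3$ is regular. The same holds for $k=1,2$ if the closed Reeb orbits of $\lambda$ are nondegenerate.
\end{enumerate}
\end{cor}

Perturbation of the boundary condition goes back to \cite{Oh96}. Ekholm, Etnyre and Sullivan \cite{EES} carried it out for the discs of Legendrian contact homology in $\R^{2n+1}$.

\subsection{Dimension three, and sharpness in higher dimensions}

One would like to drop the word ``simple'' from Theorem \ref{thm:J}, and to extend Theorem \ref{thm:R} at least to all simple instantons. The answer depends on the dimension.

Call a family \emph{complete} if, at each $b$, every variation of $j_b$ with compact support in $\Int\Sigma$ has the form $\del_bj(\dot b)+\CL_Xj_b$. Here $X$ is a vector field on $\Sigma$ that is tangent to $\del\Sigma$ and vanishes at the punctures. Teichm\"uller slices are complete, and so is a fixed $j$ on a disc with at most three punctures.

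\begin{thm}\label{thm:three}
If $\dim M=3$, then for all $J$ and $R$, every nontrivial contact instanton is regular in every complete family.
\end{thm}

The proof uses the maximum principle for the adjoint equation, as von Bergmann \cite[\S3]{vB} did for nicely immersed $\mathcal H$-holomorphic maps without boundary. Here branch points and multiple covers are allowed.

\begin{thm}\label{thm:sharp}
For each $n\geq2$ there are $(M^{2n+1},\lambda)$, $J_0$ and $R_0$ with the following properties.
\begin{enumerate}
\item For every $(J,R)$ near $(J_0,R_0)$, some nontrivial doubly covered contact instanton is not regular in any family of domains.
\item For $J=J_0$ and every $R$ near $R_0$, some \emph{simple} contact instanton is not regular in any family of domains.
\end{enumerate}
In both cases the domain is a disc with four punctures.
\end{thm}

\subsection{The method}

We never assume that the universal linearization is onto. Instead we use a form of the Sard--Smale theorem that applies to an arbitrary subset of the universal moduli space (Lemma \ref{lem:sard}). Applied to solutions that map an interior arc into $R$, it yields Theorem \ref{thm:factor} without cutting the domain into pieces. Applied to pairs of a solution and a cokernel element, it shows that a certain second variation has finite rank, which leads to Theorem \ref{thm:R}. The idea of differentiating a persistent degeneracy and contradicting a finite rank condition is taken from Henry's work on elliptic boundary value problems \cite{He}.

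\part{Factorization and transversality under the perturbation of $J$}

\section{The linearized operator and its adjoint}

\subsection{The linearized operator}

Fix $m\geq l+3$. The operator
$$
D\Upsilon(w):W^{m,2}(w^*TM,TR)\to W^{m-1,2}(\Lambda^{0,1}\otimes w^*\xi)\oplus W^{m-2,2}(\Lambda^2)
$$
defines an elliptic boundary value problem and is Fredholm \cite[\S\S2.4--2.5]{Oh}. Solutions of \eqref{eq:inst} that approach nondegenerate chords in $W^{m,2}$ are smooth and converge exponentially \cite{OY}.

Choose a holomorphic coordinate $s+it$, with $t\geq0$ at a boundary point, and a unitary frame of $w^*\xi$ in which $TR=\R^n$ along the boundary. Identify a $(0,1)$-form with twice its value on $\del_s$. With $f=\lambda(Y)$, the formula of \cite[Theorem 2.19]{Oh} reads $D\Upsilon(w)=(D_1,D_2)$, where
\begin{equation}\label{eq:lin}
\begin{aligned}
D_1Y&=\del_sY^\pi+i\del_tY^\pi+AY^\pi+f\,Bw^\pi_s,\\
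D_2Y&=d\big((df+w^*(Y^\pi\rfloor d\lambda))\circ j\big).
\end{aligned}
\end{equation}
Here $A$ and $B$ are real matrix functions, and $B=0$ if $\CL_{R_\lambda}J=0$. On a strip-like end we take $s=\tau$, and we choose the frame so that $A$ and $B$ converge exponentially. The \emph{asymptotic operator} $\bA_\gamma=i\del_t+A(\infty,t)$ is self-adjoint and invertible. It equals $J\,d/dt$ in a frame invariant under the linearized Reeb flow.

\subsection{Local and asymptotic behavior}

Consider a linear equation
\begin{equation}\label{eq:CR}
u_s+iu_t+Cu=0,\qquad u\text{ real along the boundary},
\end{equation}
for a $\C^N$-valued function $u$. By reflection and the similarity principle \cite[\S2.3]{MS}, a nonzero solution on a connected domain has only isolated zeros, all of finite order. The next lemma is also standard (compare \cite{RS}); we include the proof.

\begin{lem}\label{lem:asymp}
Let $u\not\equiv0$ solve \eqref{eq:CR} on $[0,\infty)\times[0,1]$ and tend to zero. Suppose that $C$ converges exponentially, with all derivatives, to a symmetric matrix $C_\infty(t)$, and put $\bA=i\del_t+C_\infty$. Then
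$$u=e^{-\nu\tau}(e(t)+o(1)),$$
where $\nu>0$, $\bA e=\nu e$, and $e$ is nowhere zero.
\end{lem}

\begin{proof}
Let $\|\cdot\|_\kappa$ be the $L^2$-norm on $\R\times[0,1]$ with weight $e^{\kappa\tau}$. For $\kappa\notin\Spec\bA$, expansion in eigenfunctions shows that $\del_\tau+\bA$ has an inverse of $\|\cdot\|_\kappa$-norm at most $\dist(\kappa,\Spec\bA)^{-1}$. Let $\chi(\tau)$ vanish for $\tau\leq\tau_0$ and equal $1$ for $\tau\geq\tau_0+1$. Put $\nu=\sup\{\kappa:\|\chi u\|_\kappa<\infty\}$.

The number of eigenvalues in $[0,\kappa]$ is $O(\kappa)$. Hence there are $\kappa_a\to\infty$ at distance at least a fixed positive constant from the spectrum. If $\nu=\infty$, then for large $\tau_0$ we may absorb the term $(C-C_\infty)\chi u$ and obtain $\|\chi u\|_{\kappa_a}\leq\mathrm{const}\cdot e^{\kappa_a(\tau_0+1)}$. This forces $u=0$ for $\tau>\tau_0+1$, which is impossible.

So $\nu<\infty$, and $(\del_\tau+\bA)(\chi u)$ has finite $\|\cdot\|_{\nu+\delta}$-norm for small $\delta>0$. Write it as $(\del_\tau+\bA)u'$ with $\|u'\|_{\nu+\delta}<\infty$. Then $\chi u-u'$ solves the homogeneous equation, with weight $\nu-\delta$ at $+\infty$ and weight $\nu+\delta$ at $-\infty$. Hence it equals $e^{-\nu\tau}e(t)$ with $\bA e=\nu e$. We have $e\neq0$ by the definition of $\nu$, so $e$ is nowhere zero. Local elliptic estimates give $u'=O(e^{-(\nu+\delta)\tau})$. Finally $\nu>0$, because $u\to0$.
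\end{proof}

\begin{lem}\label{lem:finite}
Let $w$ be nontrivial. Then $d^\pi w$ has finitely many zeros, all of finite order. The preimage of a point, or of a compact segment of a Reeb trajectory, is finite. On each end,
\begin{equation}\label{eq:wasymp}
w^\pi_\tau=e^{-\theta\tau}(e(t)+o(1)),\qquad \bA_\gamma e=\theta e,\quad \theta>0,\quad e\text{ nowhere zero}.
\end{equation}
\end{lem}

\begin{proof}
Locally $D_1(\del_sw)=0$, so $w_s^\pi$ solves \eqref{eq:CR} with $C=A+\lambda(w_s)B$. Together with Lemma \ref{lem:asymp}, this gives the first and last assertions.

In a flow box of $R_\lambda$, let $v$ be the component of $w$ in the local orbit space. Then $v_s$ corresponds to $w^\pi_s$, and $v_s+J(w)v_t=0$. The first nonzero Taylor term of $v-v(z_0)$ is therefore holomorphic, so $z_0$ is isolated in $v^{-1}(v(z_0))$. On an end, use an immersed flow box along $\gamma=\{v=0\}$. Integration of \eqref{eq:wasymp} shows that $v\to0$ and that $v\neq0$ for large $\tau$. A compact segment meets a compact flow box in finitely many local orbits, so its preimage is finite.
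\end{proof}

\subsection{The $L^2$-adjoint equation}

Write $Z$ locally as the zero set of a submersion $G$, and put
$$F=(\Upsilon,\ G\circ\ev).$$
Let $D$ be the derivative of $F$ in $(b,w)$ at a zero. It is onto exactly when $(b,w)$ is regular and $\ev$ is transverse to $Z$ there. Regularity alone is the case where $G$ is absent.

A \emph{cokernel element} is a continuous functional $\ell$ on the target with $\ell\circ D=0$. Let $\eta$ and $g$ be its components dual to $D_1$ and $D_2$. By elliptic regularity they are smooth up to the boundary away from the marked points, and they tend to zero on the ends with all derivatives. Integration by parts in \eqref{eq:lin} gives
\begin{equation}\label{eq:adj}
\begin{cases}
-\eta_s+i\eta_t+A^T\eta=i(g_sw^\pi_s+g_tw^\pi_t),\\
g_{ss}+g_{tt}=\langle Bw^\pi_s,\eta\rangle,\\
\eta\in\R^n\text{ and }g=0\text{ along }\del\dot\Sigma.
\end{cases}
\end{equation}
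If $Y$ has compact support away from the marked points, and satisfies no boundary condition, the same computation gives
\begin{equation}\label{eq:green}
\ell(D\Upsilon(w)Y,0)=\int_{\del\dot\Sigma}\beta(Y),\qquad
\beta(Y):=-\big(\langle\eta,iY^\pi\rangle+g_t\,\lambda(Y)\big)\,ds .
\end{equation}
Thus $\beta$ is a one-form on $\del\dot\Sigma$ with values in the conormal bundle of $R$.

By \eqref{eq:adj}, the function
$$\Xi=(\bar\eta,\ g_t+ig_s)$$
solves an equation of the form \eqref{eq:CR}, and $|\Xi|=|\beta(\del_s)|$ along the boundary. On an end the coupling terms in \eqref{eq:adj} decay exponentially. So the limiting operator for $\Xi$ has spectrum
\begin{equation}\label{eq:spec}
(-\Spec\bA_\gamma)\cup\pi\Z .
\end{equation}

\begin{lem}\label{lem:uc}
Let $w$ be nontrivial. If $\eta$ vanishes on a nonempty open set, or $\beta$ vanishes on a boundary arc, then $\ell=0$.
\end{lem}

\begin{proof}
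In the first case, the first equation of \eqref{eq:adj} gives $dg=0$ on that set, since $w_s^\pi$ and $w^\pi_t$ are independent away from a finite set. In both cases $\Xi$ has a non-isolated zero. Hence $\eta$ and $dg$ vanish away from the marked points, and so does $g$, by its boundary condition. Thus $(\eta,g)$ acts only on jets of some finite order at the marked points.

The equation $D\Upsilon(w)Y=\psi$ can be solved for the first derivative of $Y^\pi$ and the second derivative of $f$ transverse to $c_a$. It therefore has a formal power series solution at $z_a$ for any smooth $\psi$, with $Y|_{c_a}$ and the transverse derivative of $f$ along $c_a$ prescribed. At a boundary point we prescribe $Y|_{c_a}$ in $TR$. These data realize every value of the derivative of $\ev$, because the variation of $w^*\lambda\circ j$ is $(df+w^*(Y^\pi\rfloor d\lambda))\circ j$.

Truncate the series and cut it off. It follows that every smooth compactly supported element of the target has the form $DY+(\psi',0)$, where $\psi'$ vanishes to any given order at the marked points. So $\ell$ vanishes on a dense subspace.
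\end{proof}

\section{A Sard--Smale theorem without surjectivity}\label{sec:sard}

A map between Fr\'echet spaces is called smooth if all its iterated directional derivatives exist and are jointly continuous.

\begin{lem}\label{lem:sard}
Let $P$ be an open subset of a separable Fr\'echet space $E$, and let $\mathcal B\subset P\times\R^N$ be any subset. For generic $p\in P$ the following holds. Given $(p,x)\in\mathcal B$ and $\dot p\in E$, there is $\dot x\in\R^N$ such that
$$df_{(p,x)}(\dot p,\dot x)=0$$
for every germ $f$ at $(p,x)$ of a smooth function vanishing on $\mathcal B$.
\end{lem}

\begin{proof}
For $q\in\mathcal B$ let $I_q$ be the space of these germs, and put $r(q)=\dim\{d_xf(q):f\in I_q\}\leq N$. Suppose that $d_xf(q)=0$ implies $df(q)=0$ for $f\in I_q$. Then $d_xf(q)\mapsto-d_pf(q)\dot p$ is a well-defined functional on a subspace of $(\R^N)^*$, and any extension of it is a vector $\dot x$ as required. Let $\mathcal B_r$ be the set of $q$ with $r(q)=r$ at which this implication fails. We show that its projection to $P$ is meagre.

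Let $q\in\mathcal B_r$. Choose $f_1,\dots,f_r\in I_q$ with independent $d_xf_i(q)$. Choose $f_0\in I_q$ and $e\in E$ with $d_xf_0(q)=0$ and $d_pf_0(q)e\neq0$. On a product neighborhood $U\times W$ of $q$, the map $\Phi=(f_0,\dots,f_r)$ vanishes on $\mathcal B$, and $d\Phi$ is onto when restricted to $\R e\times\R^N$. By the definition of $r(\cdot)$,
$$
\mathcal B_r\cap(U\times W)\subset \mathcal C:=\{\Phi=0,\ \rank d_x\Phi\leq r\}.
$$
Over a line parallel to $e$, the set $\{\Phi=0\}$ is a finite dimensional manifold, and $\mathcal C$ is the critical set of its projection to the line. By Sard's theorem, the projection of $\mathcal C$ to $U$ has empty interior. It is a countable union of closed subsets of $U$, since $W$ is $\sigma$-compact, and so it is meagre. Countably many sets $U\times W$ cover $\mathcal B_r$.
\end{proof}

From now on $\CP$ is either $\CJ_\lambda$ with $R$ fixed, or $\Leg$ with $J$ fixed. Both are second countable Fr\'echet manifolds. For $\Leg$, we identify a neighborhood of $R$ with a neighborhood of the zero section of $J^1R$ in such a way that $\lambda=d\sz-y\cdot dx$. The graphs of $j^1h$, for $h\in C^\infty(R)$, then give a chart.

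Nondegenerate chords vary smoothly with $p\in\CP$. Use exponential maps of metrics that depend smoothly on $p$ and make $R$ totally geodesic. The space of triples $(p,b,w)$, with $w$ of class $W^{m,2}$, is then locally a product $P\times X$ with $X$ open in a Hilbert space, and $F$ is smooth in such a chart.

At a zero of $F$, choose a finite dimensional complement $\mathcal O$ to $\Image D$ consisting of smooth compactly supported elements. The implicit function theorem in a Banach variable remains valid with Fr\'echet parameters \cite{Gl}. It parameterizes $F^{-1}(\mathcal O)$ locally by $(p,x)$, where $x\in\R^N\cong\ker D$. We call this a \emph{Kuranishi chart}, and write $\kappa(p,x)\in\mathcal O$ for the restriction of $F$. By elliptic regularity the maps $w_{p,x}(z)$ are smooth in $(p,x,z)$. Countably many such charts cover $F^{-1}(0)$.

At a zero of $F$, let $\CK$ be the kernel of the full derivative $dF$. Its elements are triples $(\dot p,\dot b,Y)$.

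\begin{prop}\label{prop:generic}
For generic $p\in\CP$, the following hold at every zero of $F$ over $p$ and for every cokernel element $\ell$.
\begin{enumerate}
\item The projection $\CK\to T_p\CP$ is onto. Consequently $\ell\circ dF=0$.
\item The quadratic form $Q(\bv)=\ell(d^2F(\bv,\bv))$ vanishes on a subspace of finite codimension in $\CK$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma \ref{lem:sard} to $\kappa^{-1}(0)$ in each chart. It follows that $Q(\bv)$ is the second derivative of $\ell\circ F$ along any path with velocity $\bv\in\CK$, in any trivialization of the target. In particular, $Q$ may be computed from $\kappa$.

For (2), apply Lemma \ref{lem:sard} to
$$
\{(p,x,\ell)\in P\times\R^N\times\mathcal O^*:\ \kappa(p,x)=0,\ \ell\circ d\kappa_{(p,x)}=0\}.
$$
For each $\dot p$ we obtain $\bv=(\dot p,\dot x)\in\ker d\kappa$ and $\dot\ell$ such that
$$\dot\ell(d\kappa\,\bv')+\ell(d^2\kappa(\bv,\bv'))=0\quad\text{for all }\bv'.$$
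So $\bv$ lies in the radical of $Q$ on $\CK\cong\ker d\kappa$. Hence $\CK$ is the sum of this radical and the finite dimensional space $\ker D$.
\end{proof}

\section{Generic factorization}

\subsection{Interior arcs on the Legendrian}

\begin{prop}\label{prop:arc}
For generic $p\in\CP$, no nontrivial contact instanton maps a smooth embedded arc of $\Int\Sigma$ into $R$.
\end{prop}

\begin{proof}
\emph{Step 1: such an arc persists to first order.} Take $F=\Upsilon$. Fix countably many families of domains containing all conformal types, and countably many Kuranishi charts covering their solutions. Fix also a countable atlas of smooth coordinates $(s,t)$ on each $\Int\Sigma$, closed under exchanging $s$ and $t$. For each Kuranishi chart and each closed rational rectangle $I\times I'$, put
$$
\mathcal B=\{(p,x)\in\kappa^{-1}(0):\ w_{p,x}(\{s\}\times I')\text{ meets }R_p\text{ for all }s\in I\},
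$$
where $R_p$ is the Legendrian belonging to $p$. Let $p$ be generic, in the sense of Lemma \ref{lem:sard}, for all these sets. Suppose that $w=w_{p,x}$ is nontrivial and maps an arc $\alpha$ into $R$.

After shrinking, $\alpha$ is a compact arc in a disc $U\Subset\Int\Sigma$ on which $w$ is an embedding and $d^\pi w\neq0$. We may also assume that $\alpha$ is the graph of a function $I\to\Int I'$. Since $w^*d\lambda\neq0$, we have $w_t\notin TR$ along $\alpha$. So, after shrinking again, there is a smooth family of local functions $\varrho_{p'}$ vanishing on $R_{p'}$, with $\del_t(\varrho_p\circ w)\neq0$ on $I\times I'$.

For $(p',x')$ near $(p,x)$, the equation $\varrho_{p'}(w_{p',x'}(s,t))=0$ has a unique solution $t=t(s,p',x')$ in $I'$. If $(p',x')\in\mathcal B$, the corresponding point of $M$ lies on $R_{p'}$. Evaluating local defining functions of $R_{p'}$ at this point thus gives smooth functions of $(p',x')$ that vanish on $\mathcal B$. By Lemma \ref{lem:sard}, for every $\dot p$ there is $(\dot p,\dot b,Y)\in\CK$ with
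\begin{equation}\label{eq:persist}
Y-X_{\dot p}\in TR+\Image dw\quad\text{along }\alpha .
\end{equation}
Here $X_{\dot p}$ is the normal velocity of $R$, which is zero if $\CP=\CJ_\lambda$.

\emph{Step 2: test variations.} The vector $dw(j\dot\alpha)$ has $\xi$-component $J\,dw(\dot\alpha)\notin TR$. Hence $R_\lambda\notin TR+\Image dw$. Choose a covector field $\vartheta$ along $\alpha$ that annihilates $TR+\Image dw$ and has $\vartheta(R_\lambda)=1$.

We construct a continuous linear map $f\mapsto(\dot p_f,Y_f)$ on smooth functions $f$ with a fixed compact support. It will have two properties: $(\dot p_f,0,Y_f)$ solves the linearized equation on $U$, and
\begin{equation}\label{eq:S}
\mathcal Sf:=\vartheta(Y_f-X_{\dot p_f})=f+Wf\quad\text{along }\alpha,
\end{equation}
for a real vector field $W$ along the arc, not necessarily tangent to it.

If $\CP=\Leg$, let $f$ be a function on $R$, and put $\dot p_f=-f$ and $Y_f=0$.

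If $\CP=\CJ_\lambda$, let $f$ be a function on $U$. Put $Y_f=Y^\pi+fR_\lambda$, where $Y^\pi\in\Image d^\pi w$ is determined by $w^*(Y^\pi\rfloor d\lambda)=-df$. Then $D_2Y_f=0$. A tangent vector to $\CJ_\lambda$ is a symmetric $J$-antilinear endomorphism $L$ of $\xi$, and it contributes $Lw_t^\pi$ to the first equation in a holomorphic coordinate. The map $L\mapsto Lv$ is onto for every $v\neq0$, and $w|_U$ is an embedding. So we can choose $\dot p_f=L$, linearly and continuously in $f$, with $Lw_t^\pi=-D_1Y_f$ on $U$.

\emph{Step 3: contradiction.} Let $(\dot p_f,\dot b,Y)$ satisfy \eqref{eq:persist}. Since $D$ is Fredholm, we can write $(\dot b,Y)=(\dot b',Y')+(\dot b'',Y'')$ with $(\dot b'',Y'')\in\ker D$ and
$$|\dot b'|+\|Y'\|_{L^2(U)}\leq C\|f\|_{C^{a}}.$$
Here $a\geq1$ and $C$ do not depend on $f$. On $U$ we have $D\Upsilon(w)(Y'-Y_f)=-\del_b\Upsilon(\dot b')$. Interior estimates therefore bound every $C^N$-norm of $Y'-Y_f$ along $\alpha$ by $C_N\|f\|_{C^a}$. By \eqref{eq:persist}, $\mathcal Sf=\vartheta(Y_f-Y')-\vartheta(Y'')$, and the last term lies in a fixed finite dimensional space of smooth functions.

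Consequently, if $f_k\to0$ in $C^a$, then $\mathcal Sf_k\to0$ in every $C^N$. Indeed, $\mathcal Sf_k\to0$ in $C^0$ by \eqref{eq:S}, and all norms on a finite dimensional space are equivalent.

Let $r$ be a function that restricts to a coordinate on the arc. Apply the last statement to the real and imaginary parts of $f_k=k^{-a-1}e^{ikr}$, cut off away from the arc. We have
$$\mathcal Sf_k=k^{-a-1}(1+ik\,Wr)\,e^{ikr},$$
which is unbounded in $C^{a+2}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:factor}}

Let $p$ be as in Proposition \ref{prop:arc}, and let $w$ be nontrivial. Let $K\subset M$ be the union of the asymptotic chords and the images of the zeros of $d^\pi w$. By Lemma \ref{lem:finite}, $w^{-1}(K)$ is finite. On $\Sigma'=\Int\Sigma\setminus w^{-1}(K)$ the map $w$ is an immersion.

Following Lazzarini \cite{La}, write $z\sim z'$ for $z,z'\in\Sigma'$ if $w(z)=w(z')$ and the two germs of image surfaces coincide. The local transition maps are holomorphic, because $d^\pi w$ is injective and complex linear.

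This relation is closed. Indeed, at a limit of equivalent pairs the two sheets are graphs, over a common plane, of functions with the same Taylor series. Lift both sheets to $\R\times M$ by the primitives of $w^*\lambda\circ j$ that vanish at the limit points. The lifts are embedded pseudoholomorphic discs with contact of infinite order. Their germs coincide by unique continuation \cite[\S\S2.3--2.4]{MS}.

It follows that $S'=\Sigma'/{\sim}$ is a connected Hausdorff Riemann surface. The projection $\varphi:\Sigma'\to S'$ is locally biholomorphic, and $w=v\circ\varphi$ for an immersion $v:S'\to M\setminus K$.

\emph{The map $\varphi$ is proper.} Otherwise there are $z_k\to z\in\Sigma\setminus\Sigma'$ with $\varphi(z_k)\to x\in S'$. Since $v(x)\notin K$, the point $z$ is neither a puncture nor in $w^{-1}(K)$. So $z\in\del\dot\Sigma$, $w(z)=v(x)$, and $w$ is an immersion at $z$. Choose a closed disc $\Delta$ around $x$ on which $v$ is an embedding and over which $\varphi$ has a section. Choose a half-disc $U$ around $z$, disjoint from $w^{-1}(K)$, with $w(U)\cap v(\del\Delta)=\emptyset$.

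The connected set $\varphi(U\cap\Int\Sigma)$ meets $\Delta$ and misses $\del\Delta$, so it lies in $\Delta$. By continuity $w(U\cap\del\Sigma)\subset v(\Delta)$. Thus $v$ maps an arc of $\Delta$ into $R$. The section lifts this arc to $\Int\Sigma$, contrary to Proposition \ref{prop:arc}.

\emph{Extension of $\varphi$ and $v$.} We now know that $\varphi$ is a finite covering. So $\pi_1(S')$ is finitely generated, and $S'$ is the interior of a compact Riemann surface $S$ with finitely many points removed. A finite covering takes punctured disc ends to punctured disc ends, and annular ends of finite modulus to annular ends of finite modulus. By removal of singularities and reflection, $\varphi$ extends to a branched covering $\Sigma\to S$. It satisfies $\varphi^{-1}(\del S)=\del\Sigma$ and is unbranched along the boundary.

The punctures are exactly the points to which $w$ does not extend continuously, so they form a union of fibers of $\varphi$. Since $\varphi$ is unbranched along $\del\Sigma$, the map $v$ is smooth along $\del\dot S$ and has the required asymptotics. Near an added interior point, write $\varphi(z)=z^d$. A primitive of $w^*\lambda\circ j$ is invariant under the deck rotation, because its differential is invariant and the rotation fixes $0$. Hence $v$ has a continuous local lift to $\R\times M$ that is pseudoholomorphic off one point and has finite energy. By removal of singularities the lift is smooth. So $v$ is a contact instanton.

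\emph{Injective points.} The set $S'\setminus v^{-1}(R)$ is open and dense, since $v^*d\lambda>0$ on $S'$. Let $x_0$ belong to it. Then $v^{-1}(v(x_0))=\{x_0,\dots,x_d\}\subset S'$. The preimage of a small ball around $v(x_0)$ lies in disjoint closed discs $\Delta_i\ni x_i$ on which $v$ is an embedding. For $i\geq1$, the closed set $\Delta_0\cap v^{-1}(v(\Delta_i))$ has empty interior, since distinct points of $S'$ have distinct germs. So there are injective points arbitrarily close to $x_0$. \qed

\section{Generic mapping and evaluation transversality}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Let $J$ be generic for Theorem \ref{thm:factor}, and for Proposition \ref{prop:generic} both with and without the constraint $Z$. Let $w$ be simple, and let $\ell$ be a cokernel element. By Theorem \ref{thm:factor}, $w$ has an injective point $z$ that is not marked. The preimage of a small ball around $w(z)$ lies in a small disc around $z$ on which $w$ is an embedding. Proposition \ref{prop:generic}(1) gives
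$$\int\langle\eta,Lw_t^\pi\rangle\,ds\,dt=0$$
for all $L\in T_J\CJ_\lambda$ supported in this ball. Every section supported near $z$ has the form $Lw^\pi_t$. Hence $\eta=0$ near $z$, and $\ell=0$ by Lemma \ref{lem:uc}.
\end{proof}

\part{Transversality with a fixed CR almost complex structure}

\section{Generic transversality for perturbed boundaries}

In this section and the next, $\CP=\Leg$ and all marked points are interior. We take $R$ generic for Proposition \ref{prop:generic}, with and without the constraint $Z$, and for Lemma \ref{lem:nonres}. Let $w$ be nontrivial, and let $\ell$ be a cokernel element with boundary form $\beta$.

\begin{defn}
An embedded open arc $c\subset R$ is \emph{evenly covered} if it has a neighborhood $O\subset R$ with the following properties. The closure of $O$ contains no endpoint of an asymptotic chord, and $w^{-1}(O)\cap\del\dot\Sigma$ is a disjoint union of arcs $I_0,\dots,I_d$, each mapped diffeomorphically onto $c$.
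\end{defn}

Let $r$ be a function on $O$ that restricts to a coordinate on $c$. Identify $I_i$ with $c$ through $w$, and write
$$
\beta|_{I_i}=(\mu_i\lambda+\zeta_i\rfloor d\lambda)\,dr,\qquad \phi_i=dr(\zeta_i).
$$
Here $\mu_i$ is a function and $\zeta_i$ is a section of $TR$ along $c$. Let $\e_i=\pm1$ be the sign of $d(r\circ w)$ on $I_i$ with respect to the boundary orientation. The following is the main step; its proof occupies Section \ref{sec:trace}.

\begin{prop}\label{prop:trace}
Along every evenly covered arc,
\begin{align}
\sum_i\e_i\Big(\mu_i-\frac{d\phi_i}{dr}\Big)&=0,\label{eq:first}\\
\sum_i\zeta_i&=0.\label{eq:second}
\end{align}
\end{prop}

\begin{rem}
The first variation of $R$ does not suffice, even for one sheet. If $\zeta_0=\phi\,dc/dr$ and $\mu_0=d\phi/dr$ for some function $\phi$, then $\beta(j^1h)=d(\phi h)$ integrates to zero for every $h$ supported in $O$. For this reason we do not use \cite[Proposition 4.4]{Oh}, and we obtain \eqref{eq:second} from the second variation.
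\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:R}]
If $w$ is boundary somewhere injective, Lemma \ref{lem:finite} provides an evenly covered arc with one sheet. Then \eqref{eq:second} gives $\zeta_0=0$, and \eqref{eq:first} gives $\mu_0=0$. So $\ell=0$ by Lemma \ref{lem:uc}.

Now suppose that $w$ has an isolated end with limit $q$, and that $\ell\neq0$. The chord $\gamma$ at this puncture has distinct endpoints. By \eqref{eq:wasymp} there are coordinates $x$ on $R$, centered at $q$, such that along the end $r=x_1$ satisfies
$$
r\asymp|x|\asymp-\frac{dr}{d\tau}\asymp e^{-\theta\tau}.
$$
Here $\asymp$ means that the ratio lies between positive constants. So the image $c$ of the end is a graph over an interval $0<r<r_0$. We number this sheet $0$.

By Lemma \ref{lem:uc}, $\Xi\not\equiv0$. By Lemma \ref{lem:asymp}, $|\beta(\del_\tau)|\asymp e^{-\nu\tau}$ for some $\nu>0$ in the set \eqref{eq:spec}. Therefore, using Lemma \ref{lem:nonres},
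\begin{equation}\label{eq:irr}
|(\mu_0,\zeta_0)|\asymp r^{\nu/\theta-1},\qquad \nu/\theta\notin\Q .
\end{equation}

Since the end is isolated, the rest of $w(\del\dot\Sigma)$ near $q$ comes from finitely many half-arcs $0\leq s<\delta$ that start at points of $w^{-1}(q)$. On each of them $x\circ w$ vanishes to a finite order $N$ at $s=0$. After decreasing $r_0$, we may ignore the half-arcs that do not meet $c$ arbitrarily near $q$. On each of the others, $r\geq|x|/C$ along a sequence $s\to0$. Hence $r\circ w=s^N(a+O(s))$ with $a>0$. Such a half-arc is a graph over $r$, and $s$ is a smooth function of $r^{1/N}$.

Let $\mathcal A$ be the class of functions $r^{-k}\Psi(r^{1/N})$ with $k\in\Z$, $N\geq1$, and $\Psi$ smooth up to $0$. It is closed under sums and differentiation. It contains $\mu_i$ and the components of $\zeta_i$ for each remaining half-arc. A vector-valued function of class $\mathcal A$ either decays faster than every power of $r$, or has norm $\asymp r^\sigma$ with $\sigma\in\Q$.

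The set of $r$ at which a given half-arc meets $c$ is closed in $(0,r_0)$, so its boundary is nowhere dense. Away from these finitely many boundaries, $c$ is locally evenly covered, by the end together with some subset $S$ of the half-arcs. There Proposition \ref{prop:trace} gives
$$
\zeta_0=-\sum_{i\in S}\zeta_i,\qquad
\mu_0=-\sum_{i\in S}\frac{d\phi_i}{dr}-\e_0\sum_{i\in S}\e_i\Big(\mu_i-\frac{d\phi_i}{dr}\Big).
$$
Some subset $S$ occurs along a sequence $r\to0$. Along that sequence $(\mu_0,\zeta_0)$ agrees with a fixed function of class $\mathcal A$. This contradicts \eqref{eq:irr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gon}]
A cover of degree $d$ has $d$ boundary arcs over each boundary arc of its base. So a $k$-gon is never multiply covered, and (1) follows from Theorem \ref{thm:J}.

For (2), it suffices to find an isolated end. If there is none, then the two ends of every boundary arc have the same limit.

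Suppose $k\geq3$. Then there are distinct components $R_1,R_2,R_3$ and nondegenerate chords $\gamma$ from $R_1$ to $R_2$ and $\gamma'$ from $R_2$ to $R_3$, with $\gamma(1)=\gamma'(0)$. For local continuations of the two chords this is a closed condition on $R$. It is nowhere dense, since moving $R_3$ alone can move $\gamma'(0)$ and leaves $\gamma$ fixed. Countably many local continuations cover all chords, so the condition fails for generic $R$.

For any $k$, the chords concatenate to a loop in one Reeb trajectory. Its total time is $\sum T=\int w^*d\lambda>0$, so $R$ meets a closed orbit. If the closed orbits are nondegenerate, there are countably many of them. A generic $R$ misses them all, because $n+1<2n+1$.
\end{proof}

\section{The second variation: proof of Proposition \ref{prop:trace}}\label{sec:trace}

Fix $q\in c$. Choose coordinates $x$ on $R$, centered at $q$, in which $c$ is the $x_1$-axis and $x_1=r-r(q)$. Extend them to coordinates $(x,y,\sz)$ with $\lambda=d\sz-y\cdot dx$ and $R=\{y=\sz=0\}$. We use the variations
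$$h=H(x_1)\,\chi_0(x_2,\dots,x_n),$$
where $\chi_0$ is a fixed cutoff equal to $1$ near $0$, and $H$ has small support, so that $h$ is supported in $O$. They do not move the asymptotic chords. The linearized boundary condition on $I_i$ is
\begin{equation}\label{eq:bc}
Y_y=H'e_1,\qquad Y_\sz=H .
\end{equation}
Proposition \ref{prop:generic}(1) and \eqref{eq:green} give $\sum_i\e_i\int(\mu_iH+\phi_iH')\,dx_1=0$ for all $H$. This is \eqref{eq:first}.

The $TR$-valued form $(\sum\zeta_i)\,dr$ on $c$ does not depend on $r$, and the admissible covectors $dr(q)$ span $T^*_qR$. So \eqref{eq:second} will follow once we show that $\Phi:=\sum_i\phi_i(q)$ vanishes. Assume that $\Phi\neq0$.

\subsection{A space of test solutions}

Let $D_\rho=\{s^2+t^2<\rho^2,\ t\geq0\}$. Near the point of $I_i$ over $q$, choose a smooth parameterization $\psi_i:D_\rho\to U_i\subset\dot\Sigma$ with $x_1(w(\psi_i(s,0)))=s$. We take $d\psi_i(0)$ complex linear if $\e_i=1$ and antilinear if $\e_i=-1$. The $\psi_i$ are restrictions of maps that do not depend on $\rho$. We take $\rho$ so small that the $U_i$ are disjoint and contain no marked point.

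Let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the $L^2$- and $W^{1,2}$-norms on $U=\bigcup U_i$, and put $U'=\bigcup\psi_i(D_{\rho/2})$. Constants $C_0$ are independent of $\rho$, while constants $C$ may depend on it. We call a quantity \emph{negligible} if it is bounded by $C\|Y\|_0\|Y\|_1$. Examples are $\|Y\|_0^2$ and, by the trace inequality, $\|Y\|^2_{L^2(U\cap\del\Sigma)}$.

By Proposition \ref{prop:generic}, there is an infinite dimensional space $\CV$ of elements $(h,0,Y)\in\CK$, with $H$ supported in $[-\rho/8,\rho/8]$, on which $Q=0$. Each such $Y$ is smooth, and it determines $H$ by \eqref{eq:bc}.

Let $\chi_1$ be supported in $U'$ and equal to $1$ on each $\psi_i(D_{\rho/4})$. Then $(1-\chi_1)Y$ satisfies the homogeneous boundary condition. Its image under $D\Upsilon(w)$ is supported in the support of $d\chi_1$. There local elliptic estimates bound all derivatives of $Y$ by $C\|Y\|_0$. After passing to a subspace of finite codimension in $\CV$, we may assume that $(1-\chi_1)Y$ is orthogonal to $\ker D\Upsilon(w)$. Then
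\begin{equation}\label{eq:outside}
\|Y\|_{W^{m,2}(\dot\Sigma\setminus U')}\leq C\|Y\|_0 .
\end{equation}
In particular, restriction to $U$ is injective on $\CV$.

\subsection{The sheets carry the same energy}

Let $\chi$ be a cutoff supported in $D_\rho$ and equal to $1$ near $\overline{D_{\rho/2}}$. We also regard it as a function on $U$. Put
$$
V_i=\chi\cdot(Y_x,Y_y)\circ\psi_i,\qquad E_i=\int_{D_\rho}|\nabla V_i|^2,\qquad E=\sum_iE_i .
$$
Here $\R^{2n}$ has the metric $\omega(\cdot,J_q\cdot)$, where $\omega=dx\wedge dy$. The components $v=(x,y)$ of $w$ satisfy $v_s+J(w)v_t=0$ in a holomorphic coordinate. Linearizing this equation and freezing the coefficients at $q$, we obtain
\begin{equation}\label{eq:almost}
\|\del_sV_i+\e_iJ_q\del_tV_i\|_{L^2}\leq C_0\rho E_i^{1/2}+C\|Y\|_0 .
\end{equation}
We shall use the pointwise identity
\begin{equation}\label{eq:energy}
|\nabla V|^2=|V_s\pm J_qV_t|^2\pm2\omega(V_s,V_t).
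\end{equation}

Let $\sigma$ be the $J_q$-antilinear isometry equal to $-1$ on $\R^n=\{y=0\}$ and to $1$ on $J_q\R^n$. It does not change $y$-components. Put $\widehat V_i=V_i$ if $\e_i=1$, and $\widehat V_i=\sigma V_i$ otherwise. Each $\widehat V_i$ satisfies \eqref{eq:almost} with the sign $+$.

By \eqref{eq:bc}, $\widehat V_i-\widehat V_0$ has boundary values in the Lagrangian subspace $\R^n$. For this difference the last term of \eqref{eq:energy} therefore integrates to zero. Hence $|E_i^{1/2}-E_0^{1/2}|\leq C_0\rho E^{1/2}+C\|Y\|_0$, and so
\begin{equation}\label{eq:equal}
|E_i-E_0|\leq C_0\rho E+\text{negligible}.
\end{equation}

Next put $f=\lambda(Y)$. The equation $D_2Y=0$ bounds the Laplacian of $\chi f$ in $W^{-1,2}$ by $C\|Y\|_0$. The boundary value of $\chi f$ is $H$, and by \eqref{eq:bc} its $W^{1,2}$-norm is at most $C\|Y\|_{L^2(U\cap\del\Sigma)}$. So $\|\chi f\|_1^2$ is negligible, by the estimate for the Dirichlet problem. Together with \eqref{eq:outside}, this gives
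\begin{equation}\label{eq:control}
\|Y\|_1^2\leq CE+\text{negligible}.
\end{equation}

\subsection{Computation of $Q$}

Choose a metric that is Euclidean near $q$ and makes $R$ totally geodesic. Modify the path $\exp_w(\epsilon Y)$ by a term of order $\epsilon^2$, supported in $U'$, so that its boundary lies on the graph of $\epsilon j^1h$. The acceleration $Y_2$ of this correction may be taken to have the boundary values
$$Y_2=2Y_{x_1}\big(H''\del_{y_1}+H'\del_\sz\big).$$
By \eqref{eq:green},
$$
Q=\ell\Big(\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}F(\exp_w\epsilon Y)\Big)+\int_{\del\dot\Sigma}\beta(Y_2).
$$

The first term is negligible. To see this, split $\ell$ by means of $\chi$ and $1-\chi$. The part with $1-\chi$, in which we include the constraint, is $O(\|Y\|_0^2)$ by \eqref{eq:outside}. On $U$, the second derivative of $v_s+J(w)v_t$ is $O(|Y||\nabla Y|+|Y|^2)$. The second derivative of $d(w^*\lambda\circ j)$ is $-2d((Y_y\cdot dY_x)\circ j)$. We integrate this by parts against $\chi g$, which vanishes on the boundary, and obtain an integrand $O(|Y||\nabla Y|)$.

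The contribution of $I_i$ to the second term is
$$
2\e_i\int Y_{x_1}(\phi_iH''+\mu_iH')\,ds
=2\e_i\int_{t=0}\phi_i\,(V_i)_x\cdot\del_s(V_i)_y\,ds+\text{negligible}.
$$
Extend $\phi_i$ to $D_\rho$ independently of $t$. By Stokes' theorem, this contribution equals
$$2\e_i\int_{D_\rho}\phi_i\,\omega(\del_sV_i,\del_tV_i)\,ds\,dt+\text{negligible}.$$
By \eqref{eq:almost} and \eqref{eq:energy}, it differs from $\phi_i(q)E_i$ by at most $C_0\rho E$ plus a negligible term. Summing over $i$, and using $Q=0$ and \eqref{eq:equal}, we find
$$
\frac{|\Phi|}{d+1}\,E\leq C_0\rho E+\text{negligible}.
$$

Now fix $\rho$ with $C_0\rho<|\Phi|/(d+1)$. Then $E$ is negligible, and \eqref{eq:control} gives $\|Y\|_1\leq C\|Y\|_0$ on $\CV$. By Rellich's theorem $\CV$ is finite dimensional, which is a contradiction. Hence $\Phi=0$, and Proposition \ref{prop:trace} is proved. \qed

\section{Automatic transversality and obstructed examples}

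\subsection{Dimension three}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $(\eta,g)$ be a cokernel element. Let $\dot j=\del_bj(\dot b)+\CL_Xj$ be any variation with compact support in $\Int\Sigma$. Near a puncture, $X$ is holomorphic and vanishes at the puncture, so $X=a\del_\tau+O(e^{-\pi\tau})$ with $a\in\R$. Hence $dw(X)$ lies in the domain of $D\Upsilon(w)$. Invariance of \eqref{eq:inst} under diffeomorphisms gives
$$D\Upsilon(w)(dw(X))+\del_j\Upsilon(\CL_Xj)=0.$$
So $(\eta,g)$ annihilates $\del_j\Upsilon(\dot j)$. After an integration by parts this says that, at every interior point and for every $\dot j$,
$$
\langle\eta,\ i\,d^\pi w(\dot j\del_s)\rangle\,ds\wedge dt=dg\wedge(w^*\lambda\circ\dot j).
$$
The vector $\dot j\del_s$ is arbitrary, and $\xi$ has complex rank one. Therefore $|\eta|\,|w^\pi_s|\leq C|dg|$.

The second equation of \eqref{eq:adj} now gives $|\Delta g|\leq C|dg|$. So $g$ solves $\Delta g+V\cdot\nabla g=0$ with $V$ locally bounded. It vanishes on the boundary and tends to zero at the punctures. By the strong maximum principle $g=0$. Then $\eta=0$ wherever $d^\pi w\neq0$, and hence everywhere.
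\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $M=\C^n\times\R/\Z$ and $\lambda=d\sz-y\cdot dx$, and let $J_0$ be the lift of $i$. The Lagrangians
$$
L_0=\{y_1=0\}\times\R^{n-1},\qquad L_1=\{y_1=1-x_1^2\}\times i\R^{n-1}
$$
are transverse and bound an embedded bigon in $\C\times\{0\}$. Lift large compact discs in them to disjoint Legendrian discs. Close these up, inside thin standard neighborhoods, to disjoint Legendrian spheres. Let $R_0$ be their union.

For $J_0$, a map $w=(v,\sz)$ solves the differential equations in \eqref{eq:inst} exactly when $v$ is holomorphic and $\sz$ solves the Poisson equation
$$d\big((d\sz-v^*(y\cdot dx))\circ j\big)=0.$$
Let $v$ be a holomorphic polygon whose sides lie alternately on the two Lagrangian discs. On each side, choose a real-valued lift of the prescribed values of $\sz$. The Dirichlet problem has a unique bounded solution, which converges exponentially on each end to an affine function of $t$. Thus each such choice lifts $v$ to a contact instanton.

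Since $B=0$, the operator \eqref{eq:lin} is triangular, and its second diagonal entry is the invertible Dirichlet Laplacian. So every lift has the same index and the same cokernel dimension as $v$, in any family of domains. All of this remains true for $R$ near $R_0$.

Let $v_0$ be the Riemann map from the strip onto the bigon. Every disc with four boundary punctures has a model with punctures $\pm1,\pm e^{i\alpha}$. The map $z\mapsto z^2$ then gives a double branched cover $\varphi$ of the strip, which depends smoothly on the complex structure.

With $j$ fixed, the linearizations at $v_0$ and at $v_0\circ\varphi$ split into $n$ problems of rank one. Let $k\in\{2,4\}$ be the number of punctures and $e\in\{0,1\}$ the number of branch points. Through the differential of the map, the first summand becomes the problem for vector fields tangent to the boundary, vanishing at the punctures, with a simple pole allowed at the branch point. Its double has degree $2-k+2e=0$ on $\C P^1$. Each other summand, after division by a square root of the divisor of punctures, has a double of degree $-k/2$. The index of each summand is its degree plus one, and a summand of degree at least $-1$ is onto. So $v_0$ is regular, and $v_0\circ\varphi$ has index $2-n$.

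By the implicit function theorem, a lift of $v_0$ persists to a strip $w_{J,R}$ for all $(J,R)$ near $(J_0,R_0)$. With $j$ fixed, $w_{J,R}\circ\varphi$ has index $2-n$, and its kernel contains $(\del_\tau w_{J,R})\circ\varphi\neq0$. Its cokernel thus has dimension at least $n-1>0$. In any family of domains, the solutions $w_{J,R}\circ\varphi_b$ depend smoothly on $b$. Hence $\Image\del_b\Upsilon$ lies in the image of the linearization with $j$ fixed, and the cokernel does not shrink. This proves (1).

For (2), let $v_R$ be the projection of $w_{J_0,R}$ to $\C^n$. By (1), $v_R\circ\varphi$ is not regular in any family, so none of its lifts is. Start from the lift $w_{J_0,R}\circ\varphi$, add a large integer $N$ to the real boundary values of $\sz$ on one of the four sides, and solve the Dirichlet problem again. The periods change from $T_1,T_2,T_1,T_2$ to
$$T_1+N,\quad T_2-N,\quad T_1,\quad T_2 .$$
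The period $T_1+N$ occurs at only one puncture, so the new lift is not multiply covered.
\end{proof}

\appendix

\section{Generic nonresonance of Reeb chords}

\begin{lem}\label{lem:nonres}
Fix $J$. For generic $R$, every nondegenerate chord $\gamma$ with $\gamma(0)\neq\gamma(1)$ has the following properties. No eigenvalue of $\bA_\gamma$ lies in $\pi\Q$, and no two eigenvalues of opposite signs have a rational ratio.
\end{lem}

\begin{proof}
The pairs $(R,\gamma)$ in question are covered by countably many local continuations $R\mapsto\gamma_R$. Along each of them, the eigenvalues, numbered outward from $0$ with multiplicity, are continuous in $R$. So there are countably many closed relations to exclude, and it suffices to show that each has empty interior.

Deform $R$ near $\gamma(0)$ by the function $\epsilon|x|^2/2$, cut off away from $\gamma(1)$. The chord stays fixed, and the boundary condition of $\bA_\gamma$ at $t=0$ becomes $\{y=\epsilon x\}$. A gauge transformation analytic in $\epsilon$ fixes the domain of the operator. By Rellich's perturbation theorem \cite[Chapter VII]{Ka}, the eigenvalues $\theta(\epsilon)$ and the eigenfunctions $e_\epsilon$ can be arranged in analytic branches.

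Write $e_\epsilon(0)=(x_\epsilon,\epsilon x_\epsilon)$, where $x_\epsilon\neq0$. Differentiate the equation $J\del_te_\epsilon=\theta e_\epsilon$ in $\epsilon$, pair it with $e_\epsilon$, and integrate by parts. This gives
$$
\theta'(\epsilon)\,\|e_\epsilon\|^2_{L^2}=-d\lambda\big(\del_\epsilon e_\epsilon(0),\,e_\epsilon(0)\big)=|x_\epsilon|^2>0 .
$$
So every eigenvalue is strictly increasing in $\epsilon$. A relation $\theta=a\pi$, or $\theta_-+a\theta_+=0$ with $a>0$, therefore holds for at most one small $\epsilon$.
\end{proof}

\begin{thebibliography}{Oh25}

\bibitem[DR]{DR} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016); arXiv:1205.5544.

\bibitem[EES]{EES} T. Ekholm, J. Etnyre and M. Sullivan, \emph{The contact homology of Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. 71 (2005).

\bibitem[Gl]{Gl} H. Gl\"ockner, \emph{Implicit functions from topological vector spaces to Banach spaces}, Israel J. Math. 155 (2006).

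\bibitem[He]{He} D. Henry, \emph{Perturbation of the boundary in boundary-value problems of partial differential equations}, London Math. Soc. Lecture Note Ser. 318, 2005.

\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[KO]{KO} D. Kwon and Y.-G. Oh, \emph{Structure of the image of (pseudo)-holomorphic discs with totally real boundary condition}, Comm. Anal. Geom. 8 (2000).

\bibitem[La]{La} L. Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Oh96]{Oh96} Y.-G. Oh, \emph{Fredholm theory of holomorphic discs under the perturbation of boundary conditions}, Math. Z. 222 (1996).

\bibitem[Oh11]{Oh11} Y.-G. Oh, \emph{Higher jet evaluation transversality of $J$-holomorphic curves}, J. Korean Math. Soc. 48 (2011).

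\bibitem[Oh22]{Oh} Y.-G. Oh, \emph{Bordered contact instantons and their Fredholm theory and generic transversalities}, arXiv:2209.03548.

\bibitem[Oh25]{Oh25} Y.-G. Oh, \emph{Generic jet evaluation transversality of contact instantons against contact distribution}, arXiv:2501.04722.

\bibitem[OY]{OY} Y.-G. Oh and S. Yu, \emph{Contact instantons with Legendrian boundary condition: a priori estimates, asymptotic convergence and index formula}, arXiv:2301.06023.

\bibitem[Pe]{Pe} A. Perrier, \emph{Structure of $J$-holomorphic disks with immersed Lagrangian boundary conditions}, arXiv:1808.01849.

\bibitem[RS]{RS} J. Robbin and D. Salamon, \emph{Asymptotic behaviour of holomorphic strips}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

\bibitem[vB]{vB} J. von Bergmann, \emph{Embedded $\mathcal H$-holomorphic maps and open book decompositions}, arXiv:0907.3939.

\end{thebibliography}

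\end{document}
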